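\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,times,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\OPT}{\mbox{\textsc{opt}}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Additive approximation for a memory allocation problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study bin packing where items of any size may be split and each bin
holds at most $k$ parts of items. Epstein and van Stee gave a
$7/5$-approximation for $k=2$, and the best guarantee obtained since then
is $(1+\eps)\OPT$. We give a polynomial-time algorithm whose additive error
is polylogarithmic in $\OPT$, even if $k$ is part of the input. For items
of bounded size it uses $\OPT+O(\log\OPT)$ bins, which matches the best
known bound for classical bin packing. For arbitrary sizes the error is
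$O(\log^3\OPT)$, or $O(\log^{5/2}\OPT)$ with randomization. We also show
that for every fixed $k\geq2$, a constant error is impossible unless P=NP.
\end{abstract}

\section{Introduction}

When several processors have memory requirements that are not known in
advance, private memories waste space, while one shared memory is slow.
Chung et al.~\cite{CGMV} proposed to use many memories, each of which is
accessible to only a few processors. This leads to the following packing
problem. We are given a set $I$ of $n$ items with rational sizes $s_i>0$,
which may exceed 1, and an integer $k\geq2$. The items can be cut
arbitrarily. They must be packed into a minimum number of bins of size 1,
with at most $k$ parts in each bin. Two parts of the same item in one bin
can be merged, so we assume $k\leq n$. Throughout the paper we write
\[
q=k-1,\qquad s(S)=\sum_{i\in S}s_i,\qquad \sigma=\max_i s_i .
\]

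We denote the optimal number of bins by $\OPT$. An algorithm has
\emph{absolute approximation ratio} $R$ if it always uses at most
$R\cdot\OPT$ bins, and \emph{additive error} $f$ if it always uses at most
$\OPT+f(\OPT)$ bins. An asymptotic fully polynomial approximation scheme
(AFPTAS) uses at most $(1+\eps)\OPT+g(\eps)$ bins for some function $g$,
and runs in time polynomial in the input length and $1/\eps$.

For $k=2$, Chung et al.~\cite{CGMV} proved strong NP-hardness and gave a
$3/2$-approximation. Epstein and van Stee~\cite{EvS} extended the hardness
to every fixed $k$, showed that NEXT FIT has ratio $2-1/k$, and gave a
$7/5$-approximation for $k=2$ (the journal version has ratio $7/5+\eps$).
They asked for efficient algorithms with better guarantees, for $k=2$ and
for larger $k$. Epstein, Levin and van Stee~\cite{ELvS} then designed an
efficient polynomial-time approximation scheme for $k=o(n)$, and showed that
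there is no PTAS for $k=\Theta(n)$ unless P=NP. Kling et al.~\cite{KMRS}
gave a fast algorithm with asymptotic ratio $1+1/(k-1)$. Jaykrishnan and
Levin~\cite{JL} studied the dual problem, where the bin size is minimized.
To our knowledge, neither an AFPTAS nor an additive error of
$O(\OPT^{1-\delta})$ for a fixed $\delta>0$ was known, even for $k=2$.

Much more is known for classical bin packing. Karmarkar and Karp~\cite{KK}
achieved an additive error of $O(\log^2\OPT)$, and Hoberg and
Rothvoss~\cite{HR} reduced it to $O(\log\OPT)$ with a randomized algorithm.
On the negative side, a recent preprint of OpenAI~\cite{OAI} shows that
every constant error is NP-hard to achieve. Doron-Arad~\cite{DA}
strengthened this to $o(\log^*\OPT)$, with three items per bin.

\paragraph{Our results}
We begin by transferring the lower bound of~\cite{DA} to our problem for
every fixed $k$ (Theorem~\ref{th:hard}). Our main result is a deterministic
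polynomial-time algorithm which uses at most
\[
\OPT+O\big(\log^2(\sigma+2)\cdot\log\OPT\big)
\]
bins (Theorem~\ref{th:main}). The constant does not depend on $k$, and
randomization lowers the exponent 2 to $3/2$. Thus the error is
$O(\log\OPT)$ for items of bounded size. Since $\sigma\leq\OPT$, it is
polylogarithmic for all inputs. In particular, we obtain an AFPTAS for
all $k$.

The algorithm rounds a configuration linear program, and it builds on
several known ideas. Describing a bin by the sequence of its partial loads
is the arc-flow model of Val\'erio de Carvalho~\cite{VdC}.
Doron-Arad~\cite{DA} used such sequences to reduce bin packing to instances
with three items per bin. Eisenbrand, P\'alv\"olgyi and
Rothvoss~\cite{EPR} related such instances to the discrepancy of
permutations. The difficulty in our problem is that one configuration can
span arbitrarily many bins, and that both its size and its number of items
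matter. The new ingredient is a way to replace the sequence by a tree whose
subtrees are of few kinds (Lemma~\ref{lem:tree}).

\section{Hardness of additive approximation}

Represent a packing by the bipartite graph which joins each item to the
bins that contain a part of it. Consider a connected component with item
set $S$ and $b$ bins. It has at least $|S|+b-1$ and at most $kb$ edges, so
\begin{equation}
\label{eq:comp}
s(S)\leq b\qquad\mbox{and}\qquad |S|\leq qb+1 .
\end{equation}

\begin{theorem}
\label{th:hard}
For every fixed $k\geq2$ there is a constant $\alpha_k>0$ such that it is
NP-hard to find a packing with at most $\OPT+\alpha_k\log^*\OPT$ bins, even
if all sizes are less than 1.
\end{theorem}
\begin{proof}
By \cite[Theorem 1.1]{DA}, there is a constant $\alpha>0$ for which the
following problem is NP-hard. Given $3M$ numbers $a_i\in(1/4,1/2)$,
distinguish the case that they fit (unsplit) into $M$ bins from the case
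that they need more than $M+\alpha\log^*M$ bins. We may assume $M\geq2$.

For $k=2$ we create items of sizes $(1+a_i)/2$ and put $g=3$, $m=2M$. For
$k\geq3$ we use padding, as in~\cite{EvS}. Choose $\delta>0$ such that
$(1-(k-3)\delta)a_i>1/4$ for all $i$. We create items of sizes
$(1-(k-3)\delta)a_i$ and $(k-3)M$ padding items of size $\delta$, and put
$g=k$, $m=M$. In both cases $n=gM=qm+M$. If the numbers fit into $M$ bins,
then $\OPT\leq m$: each triple fits into two bins if $k=2$, and into one
bin together with $k-3$ padding items if $k\geq3$.

Now consider a packing with at most $m+d$ bins, where $d\geq0$. Let $t$ be
the number of components with $|S|=qb+1$. Summing (\ref{eq:comp}) over all
components gives $t\geq M-qd$. Each of these $t$ components has at least
$g$ items (for $k=2$, no two whole items fit into one bin). Let $t_0\leq M$
of them have exactly $g$ items. From $gt_0+(g+1)(t-t_0)\leq gM$ we get
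$t_0\geq M-(g+1)qd$.

In each of these $t_0$ components, the numbers $a_i$ sum to at most 1. For
$k=2$ this holds because three items are in two bins. For $k\geq3$ the
component is a single bin with $k$ items, at most three of which are not
padding items. If there are three, the claim follows from the choice of the
sizes, and otherwise it follows from $a_i<1/2$. By giving each remaining
number its own bin, we pack the numbers into at most
$t_0+g(M-t_0)\leq M+g(g+1)qd\leq M+2k^3d$ bins. Since
$\log^*m\leq2\log^*M$, an algorithm as in the theorem with
$\alpha_k=\alpha/(4k^3)$ distinguishes the two cases.
\end{proof}

\section{A simple algorithm}

We next show that the conditions (\ref{eq:comp}) are also sufficient for a
packing to exist. For a nonempty set $S$, the smallest integer $b$ that
satisfies them is
\[
c(S)=\max\big\{\lceil s(S)\rceil,\ \lceil(|S|-1)/q\rceil\big\}.
\]
We put $c(\emptyset)=0$. For $k=2$, the following procedure is essentially
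Walker's alias method~\cite{Wal}. For general $k$ it is a sliding window
rule of the kind used in~\cite{KMRS}.

\begin{lemma}
\label{lem:pack}
Any set $S$ can be packed into $c(S)$ bins in polynomial time.
\end{lemma}
\begin{proof}
Let $b=c(S)$. If $b>n$, then $b=\lceil s(S)\rceil$ and
$\sum_{i\in S}(\lceil s_i\rceil-1)\geq b-n$. In this case we first cut off
$b-n$ parts of size 1 and pack them alone, recording only how many each
item has. The rest satisfies (\ref{eq:comp}) with $b=n$.

It remains to pack a set that satisfies (\ref{eq:comp}) into $b\leq n$
bins. We use induction on $b$, the case $b=1$ being clear. By adding items
of size 0 and enlarging an item, we may assume that $|S|=qb+1$ and
$s(S)=b$. Let the sizes be $a_1\leq\dots\leq a_{qb+1}$. By averaging, the
$q$ smallest sum to less than 1, and the $q+1$ largest sum to at least 1.
Let $j$ be the first index with $a_j+\dots+a_{j+q}\geq1$. Then
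$a_j+\dots+a_{j+q-1}<1$. We put these $q$ items into a bin and fill it
with a part of item $j+q$. This leaves $q(b-1)+1$ items of total size
$b-1$.
\end{proof}

We have $s(I)\leq\OPT$ and $n\leq k\cdot\OPT$. Hence, applied to the whole
input, this algorithm uses
\begin{equation}
\label{eq:simple}
c(I)\leq\OPT+\lceil(\OPT-1)/q\rceil
\end{equation}
bins.

\section{The structure of the optimal packing}

By (\ref{eq:comp}) and Lemma~\ref{lem:pack},
\begin{equation}
\label{eq:opt}
\OPT=\min\Big\{\sum_{S\in\mathcal P}c(S)\ :\ \mathcal P
\mbox{ is a partition of }I\Big\}.
\end{equation}
Only one kind of set in such a partition needs to be chosen with care.

\begin{definition}
The \emph{value} of a set $S$ is $v(S)=|S|/q-s(S)$. The set is
\emph{tight} if $|S|\equiv1\pmod q$ and $v(S)\geq1/q$. The \emph{waste} of
a tight set is $w(S)=v(S)-1/q$.
\end{definition}

The value is additive over disjoint sets, and it can be negative. A
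nonempty set is tight exactly if $|S|=q\,c(S)+1$, and then
$w(S)=c(S)-s(S)$. Every other set has $|S|\leq q\,c(S)$.

\begin{lemma}
\label{lem:complete}
Given $t$ disjoint tight sets of total waste $w$, we can pack $I$ in
polynomial time into at most $\max\{s(I)+w,\ (n-t)/q\}+1$ bins.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:pack} to each of the sets and to the set $R$ of all
remaining items. If the tight sets take $b$ bins together, they contain
$qb+t$ items of total size $b-w$. Therefore
$c(R)\leq\max\{s(I)-b+w,\ (n-t)/q-b\}+1$.
\end{proof}

We will build new tight sets from pieces of old ones. A piece can be
replaced by any other piece which has the same cardinality modulo $q$ and
at least the same value. We therefore look for decompositions in which few
residues and only a short range of values occur.

\begin{definition}
A \emph{label} consists of a residue $\rho$ modulo $q$ and a closed
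interval. Its \emph{length} is the length of the interval. A set $X$
\emph{fits} the label if $|X|\equiv\rho\pmod q$ and $v(X)$ lies in the
interval. Different labels may have the same residue and interval.
\end{definition}

From now on, let $L=\lceil\log_2(\sigma+2)\rceil$. The \emph{subtree} of a
node in a rooted tree consists of this node and all its descendants.

\begin{lemma}
\label{lem:tree}
There is a family of $W=O(L+\log k)$ labels of total length $\Lambda=O(L)$
with the following property. For every tight set $S$ with $w(S)<1$, we can
construct in polynomial time a rooted tree with node set $S$, and assign a
label to each node except the root, such that
\begin{enumerate}
\setlength{\itemsep}{0pt}
\item the subtree of each labeled node fits its label, and
\item each node has at most $L+3$ children, and they have different labels.
\end{enumerate}
\end{lemma}
\begin{proof}
It suffices to use each label at most four times among the children of a
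node, since we can then take four copies of every label.

\medskip\noindent\emph{Chunks.}
Let $|S|=qb+1$, so that $s(S)\leq b$. The root is a smallest item $r$ of
$S$. We have $s_r<1/q$, and hence $0<v(\{r\})<1/q$. Sort the other items in
order of nonincreasing size and deal them, in $q$ rounds, to $b$
\emph{chunks}. The first item of a chunk is its \emph{head}, and the other
$q-1$ items form its \emph{tail}. An item in a tail is no larger than the
average item of the previous round. Thus each tail has size at most
$s(S)/b\leq1$. It follows that every chunk $C$ satisfies
\[
-\sigma\leq v(C)=1-s(C)<1 .
\]
The total value $U=v(S)-v(\{r\})$ of the chunks lies in $(0,2)$.

\medskip\noindent\emph{The tails.}
We turn a nonempty set $X$ into a binary tree as follows. Its largest item
is the root. The other items are dealt alternately, in order of
nonincreasing size, to two sets $X_1$ and $X_2$, which are treated
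recursively. Pairing each item of $X_1$ with its predecessor in the sorted
order of $X$ shows that $s(X_2)\leq s(X_1)\leq s(X)/2$. Moreover, $|X_1|+1$
and $|X_2|+1$ are equal to $(|X|+1)/2$ rounded up and down, respectively.

We apply this to each nonempty tail, and attach the resulting tree to the
head. The subtree $X$ of a node at depth $d$ within a tail satisfies
\[
s(X)\leq2^{-d},\qquad
|X|+1\in\{\lfloor q/2^d\rfloor,\lceil q/2^d\rceil\},\qquad 2^d<q .
\]
For each such $d$ and each of the two possible cardinalities $h$, we
introduce a label with residue $h$ and interval $[h/q-2^{-d},\,h/q]$. These
are $O(\log k)$ labels of total length at most 4, and they cover all nodes
in the tails.

It remains to join the chunks into one tree, by edges between their heads.
Every union of chunks has residue 0. For $\ell=1,\dots,L$, let \emph{label
$\ell$} have residue 0 and interval $[2^\ell-2,\,2^\ell+1]$. Note that
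label 1 has the interval $[0,3]$.

\medskip\noindent\emph{The positive chunks.}
We claim that any collection of chunks with positive values and total value
$V<2^L$ can be arranged into at most $L+1$ trees in which every subtree
fits its label, such that no label occurs on more than three of the roots.

Assume that the collection is not empty. Represent its chunks by
consecutive half-open intervals which cover $[0,V)$ and whose lengths are
the values. Each interval contains at most one integer. Let $H$ be the
largest integer less than $V$, and for $a=0,\dots,H$ let $C_a$ be the chunk
that contains $a$. Suppose that $0\leq a<a'\leq H$ and $a'-a=2^\ell$. The
chunks strictly between $C_a$ and $C_{a'}$ have a total value in
$[2^\ell-2,2^\ell]$. We arrange them into a tree $T(a,a')$. For $\ell=0$,
this is a (possibly empty) path in which all chunks get label 1. For
$\ell\geq1$, let $e=(a+a')/2$. The root is $C_e$, it gets label $\ell$, and
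we attach $T(a,e)$ and $T(e,a')$ to it.

The binary expansion of $H$ gives integers $0=a_0<\dots<a_p=H$ with
$p\leq L$, whose consecutive differences are distinct powers of two. For
each $j<p$ we attach $T(a_j,a_{j+1})$ to the root $C_{a_j}$. If
$a_{j+1}-a_j=2^\ell$, this tree fits label $\max\{\ell,1\}$. Finally, $C_H$
and the chunks after it have total value at most 2, and they form a path in
which all chunks get label 1. This proves the claim.

\medskip\noindent\emph{All chunks.}
We maintain a tree $T$ with $0\leq v(T)<1$, which is initially empty. We
process the chunks $C$ with $v(C)\leq0$ one by one. Starting from
$P=\emptyset$, add unused positive chunks to $P$ until
$v(T)+v(P)+v(C)\geq0$. This is possible because $U>0$. When we stop, the
sum is less than 1, since $v(T)<1$ and each chunk has value less than 1. In
particular $v(P)<\sigma+1<2^L$. We attach the old tree $T$ and the trees
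that the claim gives for $P$ to the new root $C$, which gets label 1.
Counting its tail, the head of $C$ has at most $L+3$ children, and at most
four of them share a label.

Afterwards, each remaining positive chunk in turn becomes the new root, with
label 1. The value of the tree only grows in this phase, and it ends at
$U<2$. We attach the final tree to $r$.
\end{proof}

\section{An additive approximation for all $k$}

The algorithm is given in Figure~\ref{fig:alg}. Steps 2, 4 and 5 are
described in detail in the next three subsections.

\begin{figure}[hbt]
\begin{center}
\fbox{
\begin{minipage}{0.94\textwidth}
\begin{enumerate}
\item Pack $I$ into $c(I)$ bins. If $c(I)=\lceil s(I)\rceil$, halt.
\item Approximately solve the linear relaxation of (\ref{eq:opt}). Keep the
tight sets of the solution, and trim them until their waste is less than 1.
\item Arrange each of these sets into a tree by Lemma~\ref{lem:tree}.
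\item For each item, choose at most one of the trees that contain it, using
Lemma~\ref{lem:round}.
\item Reconnect the chosen nodes into disjoint tight sets.
\item Complete the packing by Lemma~\ref{lem:complete}. Return the better
of this packing and the one from step~1.
\end{enumerate}
\end{minipage}
}
\end{center}
\caption{The additive approximation algorithm}
\label{fig:alg}
\end{figure}

\begin{theorem}
\label{th:main}
Let $k$ be part of the input, and let $L=\lceil\log_2(\sigma+2)\rceil$.
This algorithm runs in deterministic polynomial time and uses at most
$\OPT+O(L^2\log\OPT)$ bins. With the randomized version of step 4, it runs
in expected polynomial time and uses at most $\OPT+O(L^{3/2}\log\OPT)$
bins. The implied constants are absolute.
\end{theorem}

If the algorithm halts in step 1, its packing is optimal. Otherwise
$c(I)=\lceil(n-1)/q\rceil$, so $1\leq c(S)\leq n$ for every nonempty set
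$S$, and $\OPT\leq n$. We assume this from now on.

\subsection{The linear program}

The relaxation of (\ref{eq:opt}) has a variable for each nonempty set
$S\subseteq I$:
\[
\min\Big\{\sum_S c(S)x_S\ :\ \sum_{S\ni i}x_S\geq1\mbox{ for all }i\in I,\
x\geq0\Big\}.
\]
We use the following standard fact~\cite{PST,Sha}. Consider a covering
program with $n$ rows, a $0/1$ matrix and costs in $[1,n]$. Suppose that
for given prices $y\geq0$ on the rows, there is an FPTAS for finding a
column $S$ which maximizes $y(S)/c(S)$. Then the program can be solved
within a factor of $1+\eps$ in time polynomial in the input length and
$1/\eps$. In our case it suffices to maximize $y(S)$ subject to
(\ref{eq:comp}) for each $b=1,\dots,n$. This is a knapsack problem with a
cardinality constraint, which has an FPTAS~\cite{CKPP}.

Taking $\eps=1/n$, we get a solution of cost at most $\OPT+1$. Since $c$ is
monotone, we can make all constraints equalities by removing items from
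sets, splitting the weight of a set where necessary. We then pass to a
basic solution, which uses at most $n$ sets. Let $z\leq\OPT+1$ be its cost,
and define
\[
t^*=\sum_{S\ \mathrm{tight}}x_S,\qquad
w^*=\sum_{S\ \mathrm{tight}}w(S)\,x_S .
\]
All sets have $c(S)\geq s(S)$, and tight sets have $c(S)=s(S)+w(S)$. Also,
$n=\sum_S|S|x_S\leq qz+t^*$. Hence
\begin{equation}
\label{eq:lp}
\max\{s(I)+w^*,\ (n-t^*)/q\}\leq z\leq\OPT+1 .
\end{equation}

We now discard the sets that are not tight. While a tight set $S$ has
$w(S)\geq1$, we remove its $q$ smallest items. Their total value is
positive because $v(S)>0$, and it is less than 1. So $S$ stays tight and
its waste decreases. We end up with at most $n$ weighted tight sets, each
of waste less than 1, such that every item is covered with weight at
most~1. Their totals $t^*$ and $w^*$ still satisfy (\ref{eq:lp}).

By Lemma~\ref{lem:complete}, our task is to find disjoint tight sets whose
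number is almost $t^*$ and whose total waste is not much more than $w^*$.

\subsection{Rounding}

The next lemma adapts the bounds of Bohus~\cite{Boh} and
Srinivasan~\cite{Sri} on the discrepancy of permutations to the case where
at most one element may be chosen from each class. The randomized part uses
the theorem of Lovett and Meka~\cite{LM}, in the form given in
\cite[Theorem 1]{HR}:
\begin{quote}
Let $\xi\in[0,1]^m$, $a_1,\dots,a_p\in\mathbb R^m$ and
$\lambda_1,\dots,\lambda_p\geq0$ with
$\sum_j e^{-\lambda_j^2/16}\leq m/16$. In randomized polynomial time one
can find $\xi'\in[0,1]^m$ with at least $m/2$ coordinates in $\{0,1\}$,
such that $|\langle a_j,\xi'-\xi\rangle|\leq\lambda_j\|a_j\|_2$ for all
$j$.
\end{quote}
The output can be checked, so we may repeat this procedure until it
succeeds.

\begin{lemma}
\label{lem:round}
Suppose that $N\geq2$ \emph{options} are partitioned into classes and have
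rational weights $x_o\geq0$, where each class has total weight at most 1.
Suppose also that we are given ordered lists of options, where each option
occurs in at most $A$ lists and at most once in each list. In polynomial
time we can choose a set $Y$ with at most one option from each class, such
that every prefix $P$ of every list satisfies
\[
\big|\,|Y\cap P|-x(P)\,\big|\leq D ,
\]
where $D=O(A\log N)$. In expected polynomial time we can achieve
$D=O(\sqrt A\log N)$.
\end{lemma}
\begin{proof}
Add to each class a dummy option, which is in no list, so that the class
has weight exactly 1. An option is \emph{open} if its weight lies in
$(0,1)$. We change the weights of the open options in rounds.

Suppose that $F>0$ options are open. No class has exactly one of them, so
we can form $m\geq F/3$ disjoint pairs of open options, each within one
class. Write the weights of pair $j$ as $\mu_j\xi_j$ and $\mu_j(1-\xi_j)$,
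where $\mu_j\leq1$ is their sum. Replacing $\xi$ by any $\xi'\in[0,1]^m$
preserves the weights of the classes. It changes the weight of a set $P$ of
paired options by $\langle a_P,\xi'-\xi\rangle$, where $a_P\in[-1,1]^m$ has
at most $|P|$ nonzero entries. We will choose $\xi'$ with at least $m/2$
coordinates in $\{0,1\}$. Then at least $F/6$ open options get weight 0,
and so all weights are integral after $O(\log N)$ rounds. We let $Y$
consist of the original options that end up with weight 1. It remains to
bound the change in the weight of a prefix in one round. For this round we
ignore the unpaired options, so that the lists have total length at most
$2mA$.

In the deterministic version, we cut each list into blocks of exactly $4A$
options, starting from the front and ignoring a shorter remainder. There
are at most $m/2$ blocks. Let $\xi'$ be a vertex of the polytope defined by
$\xi'\in[0,1]^m$ and $\langle a_P,\xi'-\xi\rangle=0$ for all blocks $P$. It
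has at most $m/2$ fractional coordinates. A prefix consists of whole blocks
and fewer than $4A$ further options, so its weight changes by at most $4A$.

In the randomized version, let $B$ be the power of two in $[64A,128A)$. For
each level $j=0,\dots,\log_2B$, cut the lists in the same way into blocks
of exactly $B/2^j$ options, and give these blocks the parameter
$\lambda=5\sqrt j$. The theorem of Lovett and Meka applies to the vectors
$a_P$ of all these blocks, because
\[
\sum_{j\geq0}\frac{2mA\cdot2^j}{B}\,e^{-25j/16}
\leq\frac m{32}\sum_{j\geq0}2^j4^{-j}=\frac m{16}.
\]
A prefix is a disjoint union of blocks of level 0, whose weights do not
change, and at most one block of each other level. Hence its weight changes
by at most $\sum_{j\geq1}5\sqrt j\sqrt{B/2^j}=O(\sqrt A)$.

To keep the numbers short, fix a common denominator $Q\geq N$ of the
initial weights. After each round, we round every $\mu_j\xi_j'$ down to a
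multiple of $1/Q$ and give the difference to the other option of the pair.
This leaves the values $0$ and $\mu_j$ unchanged, and it adds at most
$m/Q\leq1$ to the error of the round.
\end{proof}

We apply the lemma to the trees from step 3. For each weighted set $S$ and
each $i\in S$, there is an option $(S,i)$ of weight $x_S$. The options of
one item form a class. There are at most $n^2$ options. (If there are none,
we take $Y=\emptyset$.)

If $i$ is the root of the tree of $S$, we call $(S,i)$ a \emph{root
option}. Otherwise $(S,i)$ makes an \emph{offer}, which consists of the
label of $i$ and the value of the subtree of $i$. In both cases, $(S,i)$
makes one \emph{request} for each child of $i$. The request consists of the
label of this child and the value of its subtree.

For each label we form two lists. One contains the options that make an
offer with this label, and the other contains the options that make a
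request with it. Both are sorted by the offered or requested value, in
nonincreasing order. One more list contains the root options, in order of
nonincreasing waste $w(S)$. By property 2 in Lemma~\ref{lem:tree}, we can
apply Lemma~\ref{lem:round} with $A=L+4$. We obtain a set of \emph{chosen}
options, at most one for each item, with an integer error bound
\begin{equation}
\label{eq:D}
D=O(L\log n),\quad\mbox{or}\quad D=O(\sqrt L\log n)\mbox{ with
randomization.}
\end{equation}

\subsection{Reconnecting the trees}

\begin{lemma}
\label{lem:reconnect}
From the chosen options we can construct in polynomial time at least
$t^*-(2W+1)D$ disjoint tight sets of total waste at most
$w^*+(4\Lambda+1)D$.
\end{lemma}
\begin{proof}
Consider a label with interval $[\alpha,\beta]$. Among the offers and the
requests with this label that are made by chosen options, let $f(\theta)$
and $g(\theta)$, respectively, count those of value at least $\theta$. Each
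edge of an old tree gives an offer and a request with the same label, value
and weight. So before the rounding, the two prefixes that correspond to
$\theta$ had the same weight. Hence
\[
|f(\theta)-g(\theta)|\leq2D\qquad\mbox{for all }\theta .
\]
Let the offered values be $o_1\geq o_2\geq\cdots$, and let the requested
values be $r_1\geq r_2\geq\cdots$. We leave the first $2D$ requests
unmatched, and match every further request $j+2D$ to offer $j$. Since
$f(r_{j+2D})\geq g(r_{j+2D})-2D\geq j$, this offer exists, and the
\emph{surplus} $o_j-r_{j+2D}$ is nonnegative. If
$r_{j+2D}<\theta\leq o_j$, then $g(\theta)-2D<j\leq f(\theta)$. For each
$\theta$ this holds for at most $4D$ indices $j$. By integrating over
$\theta\in[\alpha,\beta]$, we see that the total surplus of this label is
at most $4D(\beta-\alpha)$. Over all labels, at most $2WD$ requests are
unmatched and the total surplus is at most $4\Lambda D$.

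Draw an arc from item $i$ to item $i'$ if the offer of the chosen option of
$i$ is matched to a request of the chosen option of $i'$. Every item has at
most one outgoing arc, and an item whose chosen option is a root option has
none. The items from which such a root can be reached therefore form a
tree, and these \emph{new trees} are disjoint. (The graph may have further
components, possibly with cycles, which we ignore.) We keep the new trees
in which all requests are matched. At least $t^*-D$ root options are
chosen, so we keep at least $t^*-D-2WD$ trees.

Let $i$ be a node of a tree that we keep, and let $(S,i)$ be its chosen
option. Let $X$ be its subtree in the old tree of $S$, and let $X'$ be its
subtree in the new tree. We claim that
\begin{equation}
\label{eq:ind}
|X'|\equiv|X|\pmod q,\qquad
v(X')=v(X)+(\mbox{total surplus of the arcs within }X').
\end{equation}
Indeed, the requests of $(S,i)$ give a bijection between the old and the
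new children of $i$. Consider an old child and the corresponding new child.
The subtree of the old child and the old subtree of the new child fit the
same label. So their cardinalities are congruent modulo $q$, and the value
of the latter exceeds that of the former by the surplus of the arc. Summing
over the children gives (\ref{eq:ind}) by induction from the leaves.

At a root we have $X=S$. So by (\ref{eq:ind}), every tree that we keep is a
tight set, and its waste is $w(S)$ plus the surplus of its arcs. For each
$\theta\in[0,1]$, the root options with $w(S)\geq\theta$ form a prefix of
their list. Integrating over $\theta$ shows that the sum of $w(S)$ over the
chosen root options is at most $w^*+D$. Adding the total surplus proves the
lemma.
\end{proof}

By Lemmas~\ref{lem:complete} and~\ref{lem:reconnect} and by (\ref{eq:lp}),
the packing that is built in step 6 uses at most
\[
\OPT+2+D\cdot\max\Big\{4\Lambda+1,\ \frac{2W+1}q\Big\}=\OPT+O(LD)
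\]
bins. Here we used that $\Lambda=O(L)$ and $W/q=O(L)$. If $\OPT>k$, then
$n\leq k\cdot\OPT<\OPT^2$, and the claimed bounds follow from (\ref{eq:D}).
If $\OPT\leq k$, then by (\ref{eq:simple}) the packing from step 1 uses at
most $\OPT+1$ bins, and it is optimal if $\OPT=1$. All steps take
(expected) polynomial time. This completes the proof of
Theorem~\ref{th:main}.

\subsection{Approximation schemes}

\begin{corollary}
Let $0<\eps\leq1/2$.
\begin{enumerate}
\setlength{\itemsep}{0pt}
\item A packing with at most $(1+\eps)\OPT+O(\log^3(1/\eps))$ bins can be
found in polynomial time, where the time does not depend on $\eps$.
\item A packing with at most $(1+\eps)\OPT$ bins can be found in time
$2^{O((k/\eps)\log^3(1/\eps))}$ times a polynomial in the input length.
\end{enumerate}
\end{corollary}
\begin{proof}
Since $\sigma\leq\OPT$, the deterministic algorithm has error
$O(\log^3\OPT)$. This is at most $\eps\cdot\OPT$ if $\OPT$ exceeds a
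threshold $\tau=O(\eps^{-1}\log^3(1/\eps))$, and it is $O(\log^3(1/\eps))$
otherwise. This proves the first part. For the second part, we run the
algorithm if $n>k\tau$, in which case $\OPT>\tau$. If $n\leq k\tau$, we
solve (\ref{eq:opt}) exactly by dynamic programming over the subsets of
$I$, which takes $O(3^n)$ steps.
\end{proof}

It is remarked in~\cite{JL} that an AFPTAS for this problem would imply
P=NP. This is true if the additive term must be independent of $\eps$, as
Theorem~\ref{th:hard} shows. The first part of the corollary gives an
AFPTAS in the usual sense, where this term may depend on $\eps$.

\section{Conclusions}

We have shown that splittable items with a cardinality constraint can be
packed with a polylogarithmic additive error, for all $k$ and all item
sizes, and that a constant error is impossible unless P=NP. Two questions
remain open. First, we obtain the error $O(\log\OPT)$ only for items of
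bounded size. We were not able to remove the factor $L^{3/2}$, which is due
to the $L$ labels and the up to $L+3$ children that a large item needs in
Lemma~\ref{lem:tree}. Second, even for bounded sizes, our bounds leave a
gap between $\log^*\OPT$ and $\log\OPT$. By the reduction in
Theorem~\ref{th:hard}, an error of $o(\log\OPT)$ for any fixed $k$ would
also improve the bound of~\cite{HR} for classical instances that have a
perfect packing into triples, with sizes in $(1/4,1/2)$.

\end{document}
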